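\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=37mm,bottom=37mm,left=27mm,right=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\g}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Polar homogeneous foliations of codimension two]
{A short proof of the classification of polar homogeneous foliations of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to D\'iaz-Ramos and Lorenzo-Naveiro, of polar homogeneous foliations of codimension two on irreducible symmetric spaces of noncompact type.
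We first show that a polar homogeneous foliation of any codimension is congruent to the orbit foliation of a subgroup of the Iwasawa group $AN$ that is normalized by $A$.
In codimension two the classification then comes down to one Lie bracket.
\end{abstract}

\maketitle

\section{Introduction}

A closed connected group of isometries of a Riemannian manifold acts \emph{polarly} if some complete connected submanifold, called a \emph{section}, meets all of its orbits and is perpendicular to them at every intersection point.
If a section is flat, the action is \emph{hyperpolar}.
When all the orbits have the same dimension, they are the leaves of a \emph{homogeneous foliation}, which is called polar or hyperpolar according to the action.
A family of concentric horospheres in a hyperbolic space is a basic example, with any of their common normal geodesics as a section.

Polar actions on symmetric spaces are much better understood in the compact case than in the noncompact one.
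Dadok~\cite{Dadok} classified them on spheres, and Kollross and Lytchak~\cite{KL} proved that the nontrivial ones are hyperpolar on irreducible compact symmetric spaces of higher rank.
For spaces of noncompact type, much of the progress concerns foliations.
Berndt and Tamaru~\cite{BT03} found all homogeneous foliations of codimension one on the irreducible spaces, and Berndt, D\'iaz-Ramos and Tamaru~\cite{BDT} found all the hyperpolar ones.
The nonhyperpolar examples of codimension two were determined by D\'iaz-Ramos and Lorenzo-Naveiro~\cite{DL25}, who have recently also completed the classification of polar homogeneous foliations in rank one~\cite{DL26}.

The purpose of this article is to give a short proof of the main result of~\cite{DL25}.
Its statement requires some notation, which is explained in Section~\ref{sec:prelim}.
Let $M=G/K$ be a symmetric space of noncompact type and $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$ an Iwasawa decomposition of the Lie algebra of $G$.
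We write $\g{g}_\lambda$ for the restricted root spaces, $\Lambda$ for the set of simple roots, and $\ominus$ for orthogonal complements.
Each $\alpha\in\Lambda$ determines a totally geodesic submanifold $B_\alpha$ of rank one, called a boundary component, and homogeneous foliations on $B_\alpha$ have a canonical extension to $M$.
Two foliations are \emph{orbit equivalent} if an isometry of $M$ carries the leaves of one onto the leaves of the other.

\begin{thmx}[D\'iaz-Ramos, Lorenzo-Naveiro]\label{th:A}
Let $\mathcal{F}$ be a polar nonhyperpolar homogeneous foliation of codimension two on a connected irreducible symmetric space $M$ of noncompact type.
Up to orbit equivalence, $\mathcal{F}$ is the canonical extension of a polar nonhyperpolar homogeneous foliation of codimension two on a rank one boundary component of $M$.
\end{thmx}

This follows from an explicit list.

\begin{thmx}[D\'iaz-Ramos, Lorenzo-Naveiro]\label{th:B}
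Let $M$ and $\mathcal{F}$ be as in Theorem~\ref{th:A}.
Up to orbit equivalence, the leaves of $\mathcal{F}$ are the orbits of the closed connected subgroup of $G$ with Lie algebra
\begin{enumerate}[\rm (i)]
\item $(\ker\alpha)\oplus(\g{n}\ominus\ell_\alpha)$, for some $\alpha\in\Lambda$ and some line $\ell_\alpha\subseteq\g{g}_\alpha$, or
\item $\g{a}\oplus(\g{n}\ominus\g{v}_\alpha)$, for some $\alpha\in\Lambda$ and some abelian plane $\g{v}_\alpha\subseteq\g{g}_\alpha$.
\end{enumerate}
\end{thmx}

The proof in~\cite{DL25} starts from a solvable Lie algebra $\g{s}$ that induces the foliation.
Its normal vectors may have components in many root spaces.
These are eliminated through a long sequence of cases, with the help of the analysis of codimension one subalgebras in~\cite{BT03}, and a further argument removes the compact components of $\g{s}$.
We replace all of this with the following normal form, which holds in every codimension.

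\begin{thmx}\label{th:C}
Let $M$ be a symmetric space of noncompact type, with the metric induced by the Killing form.
Every polar homogeneous foliation on $M$ is orbit equivalent to the orbit foliation of a closed connected subgroup of $AN$ whose Lie algebra is invariant under $\ad(\g{a})$.
\end{thmx}

The reason is that $\g{a}$ splits into two parts, one acting along the leaves and the other along the section.
After a conjugation, the projection $\g{z}$ of $\g{s}$ onto $\g{a}$ normalizes $\g{s}$.
Its complement $\g{a}\ominus\g{z}$ is tangent to the section, so it normalizes the Lie algebra $\g{l}$ generated by the section.
Polarity says that $\g{s}$ is orthogonal to $\g{l}$, and it follows that each root space component of an element of $\g{s}$ is orthogonal to $\g{l}$.
This one observation yields the $\ad(\g{a})$-invariance and also disposes of the compact components.

The hyperpolar case requires only a few more lines, so we recover the complete list of~\cite{DL25} without using the classifications in~\cite{BDT,BT03}.

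\begin{corollary}\label{cor:all}
Let $M$ be as in Theorem~\ref{th:A}.
Up to orbit equivalence, a polar homogeneous foliation of codimension two on $M$ is induced by one of the Lie algebras in Theorem~\ref{th:B}, or by one of the following:
\begin{enumerate}[\rm (a)]
\item $(\g{a}\ominus\g{v})\oplus\g{n}$, for a plane $\g{v}\subseteq\g{a}$;
\item $(\g{a}\ominus\ell)\oplus(\g{n}\ominus\ell_\alpha)$, for $\alpha\in\Lambda$ and lines $\ell\subseteq\ker\alpha$, $\ell_\alpha\subseteq\g{g}_\alpha$;
\item $\g{a}\oplus\bigl(\g{n}\ominus(\ell_\alpha\oplus\ell_\beta)\bigr)$, for orthogonal $\alpha$, $\beta\in\Lambda$ and lines $\ell_\alpha\subseteq\g{g}_\alpha$, $\ell_\beta\subseteq\g{g}_\beta$.
\end{enumerate}
\end{corollary}

Besides the standard structure theory, we quote three general facts, all of which are also used in~\cite{DL25}: Mostow's description of maximal solvable subalgebras, the reduction to solvable groups, and the polarity criterion.
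This starting point comes from~\cite{BDT,BT03}.
Removing the elliptic part of a solvable group of isometries is a classical device (see for instance~\cite{GW,IW}), and Lemma~\ref{lemma:jordan} is a form of standard facts about Jordan decompositions.
The idea of comparing two actions by adjoining the compact components of $\g{s}$, and the bracket computations in Section~\ref{sec:examples} and Subsection~\ref{sec:two}, appear in~\cite{DL25}.
Our contribution is the direct proof of Theorem~\ref{th:C}, which makes the rest of the case analysis unnecessary.

The article is organized as follows.
Section~\ref{sec:prelim} fixes the notation and states the results that we quote.
In Section~\ref{sec:examples} we check the examples and deduce Theorem~\ref{th:A} from Theorem~\ref{th:B}.
Theorems~\ref{th:C} and~\ref{th:B} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

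Our general references are~\cite{Helgason,Knapp}.

\subsection{Symmetric spaces and root spaces}\hfill

Let $M$ be a connected symmetric space of noncompact type, $G$ the identity component of its isometry group, and $K$ the stabilizer of a point $o\in M$.
Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, $\theta$ the Cartan involution, and $\mathcal{B}$ the Killing form.
The inner product $\langle X,Y\rangle=-\mathcal{B}(X,\theta Y)$ on $\g{g}$ is $\theta$-invariant and satisfies
\begin{equation}\label{eq:adjoint}
\langle[X,Y],Z\rangle=-\langle Y,[\theta X,Z]\rangle.
\end{equation}
Thus $\ad(\g{k})$ consists of skew-adjoint operators and $\ad(\g{p})$ of self-adjoint ones.
We give $M$ the metric induced by this inner product on $\g{p}\cong T_oM$.
If $M$ is irreducible this is only a rescaling, and we make no other use of irreducibility.
For subspaces $\g{v}$, $\g{w}\subseteq\g{g}$, the set of vectors of $\g{v}$ orthogonal to $\g{w}$ is denoted by $\g{v}\ominus\g{w}$.

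A maximal abelian subspace $\g{a}\subseteq\g{p}$ gives the orthogonal root space decomposition $\g{g}=\g{g}_0\oplus\bigoplus_{\lambda\in\Sigma}\g{g}_\lambda$, where $\g{g}_0=\g{k}_0\oplus\g{a}$ with $\g{k}_0\subseteq\g{k}$, and $\theta\g{g}_\lambda=\g{g}_{-\lambda}$.
A subspace of $\g{g}$ is $\ad(\g{a})$-invariant precisely when it is the sum of its intersections with $\g{g}_0$ and the root spaces.
Its orthogonal complement is then invariant too.
Define $H_\lambda\in\g{a}$ by $\langle H_\lambda,\cdot\,\rangle=\lambda$ on $\g{a}$.
For a unit vector $\xi\in\g{g}_\lambda$ we have $[\theta\xi,\xi]=H_\lambda$.
We also use the identity
\begin{equation}\label{eq:bracket}
[(1-\theta)\xi,(1-\theta)\eta]=(1+\theta)\bigl([\xi,\eta]-[\theta\xi,\eta]\bigr),\qquad \xi,\eta\in\g{g}.
\end{equation}

Fix a set of positive roots $\Sigma^+$, with simple roots $\Lambda$, and let $\g{n}=\bigoplus_{\lambda\in\Sigma^+}\g{g}_\lambda$.
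The simple root spaces generate $\g{n}$, and $[\g{n},\g{n}]$ is the sum of the remaining positive root spaces.
We write $X=X_{\g{k}}+X_{\g{a}}+X_{\g{n}}$ for the components of $X$ in the Iwasawa decomposition $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$.
This decomposition is not orthogonal, but $\g{a}$ is orthogonal to $\g{k}\oplus\g{n}$.
In terms of the root space components $X_0$ and $X_\lambda$ of $X$,
\begin{equation}\label{eq:Xk}
X_{\g{k}}=\tfrac12(1+\theta)X_0+\sum_{\lambda\in\Sigma^+}(1+\theta)X_{-\lambda}.
\end{equation}
The connected subgroup $AN$ with Lie algebra $\g{a}\oplus\g{n}$ acts simply transitively on $M$.
Its connected Lie subgroups are closed and act freely, so each of them induces a homogeneous foliation.

\subsection{Boundary components and canonical extensions}\hfill

For $\alpha\in\Lambda$, let $G^\alpha$ be the connected subgroup of $G$ whose Lie algebra $\g{g}^\alpha$ is generated by $\g{g}_\alpha$ and $\g{g}_{-\alpha}$.
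The boundary component $B_\alpha=G^\alpha\cdot o$ is a totally geodesic symmetric space of rank one, and the solvable part of the Iwasawa decomposition of $\g{g}^\alpha$ is $\R H_\alpha\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$.
If a homogeneous foliation on $B_\alpha$ is induced by a subalgebra $\g{h}\subseteq\g{g}^\alpha$, its \emph{canonical extension}~\cite{BT13} is the foliation on $M$ induced by
\begin{equation}\label{eq:extension}
\g{h}\oplus(\ker\alpha)\oplus\bigl(\g{n}\ominus(\g{g}_\alpha\oplus\g{g}_{2\alpha})\bigr).
\end{equation}

\subsection{Solvable subalgebras}\hfill

\begin{theorem}[{Mostow~\cite[Theorem~4.1]{Mostow}}]\label{th:Mostow}
Every maximal solvable subalgebra of $\g{g}$ is conjugate under $G$ to one of the form $\g{t}\oplus\g{a}'\oplus\g{u}$.
Here $\g{t}\oplus\g{a}'$ is a Cartan subalgebra with $\g{t}\subseteq\g{k}$ and $\g{a}'\subseteq\g{p}$, and $\g{u}$ is the sum of the eigenspaces of $\ad(Z_0)$ with positive eigenvalue, for some $Z_0\in\g{a}'$.
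\end{theorem}

Conjugating by an element of $K$, we can arrange that $\g{a}'\subseteq\g{a}$ and that $Z_0$ lies in the closed positive Weyl chamber.
Then $\g{u}$ is a subalgebra of $\g{n}$ normalized by the abelian algebra $\g{t}\oplus\g{a}'$.

\subsection{Polar foliations}\hfill

\begin{proposition}[{\cite[Proposition~2.2 and Theorem~4.1]{BDT}}]\label{prop:BDT}
Let $\mathcal{F}$ be a homogeneous foliation on $M$.
\begin{enumerate}[\rm (i)]
\item The leaves of $\mathcal{F}$ are the orbits of a closed connected solvable subgroup of $G$.
\item Let $S\subseteq G$ be any closed connected subgroup whose orbits are the leaves of $\mathcal{F}$, and let $\g{s}$ be its Lie algebra. Put
\[
\g{m}=\g{p}\ominus\g{s},\qquad \g{l}=[\g{m},\g{m}]\oplus\g{m}.
\]
Then $\mathcal{F}$ is polar if and only if $\g{l}$ is a subalgebra orthogonal to $\g{s}$, and in that case $\Exp(\g{m})\cdot o$ is a section.
It is hyperpolar if and only if $[\g{m},\g{m}]=0$.
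\end{enumerate}
\end{proposition}

Note that $\g{m}$ is the normal space at $o$ of the leaf through $o$, and that $\theta\g{l}=\g{l}$.
If $\g{s}=(\g{a}\oplus\g{n})\ominus\g{w}$ for an $\ad(\g{a})$-invariant subspace $\g{w}\subseteq\g{a}\oplus\g{n}$, then $\g{m}=(1-\theta)\g{w}$.

\section{The examples}\label{sec:examples}

The following verification is that of~\cite[Section~3]{DL25}.
It shows that Theorem~\ref{th:B} implies Theorem~\ref{th:A}.

\begin{proposition}\label{prop:examples}
Each subspace $\g{s}$ listed in Theorem~\ref{th:B} is a subalgebra that induces a polar nonhyperpolar homogeneous foliation of codimension two on $M$.
This foliation is the canonical extension of a foliation on $B_\alpha$ with the same properties.
\end{proposition}

\begin{proof}
We have $\g{s}=(\g{a}\oplus\g{n})\ominus\g{w}$, where $\g{w}=\R H_\alpha\oplus\ell_\alpha$ in case~(i) and $\g{w}=\g{v}_\alpha$ in case~(ii).
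Since $\g{s}$ is $\ad(\g{a})$-invariant and contains $[\g{n},\g{n}]$, it is a subalgebra.
We apply Proposition~\ref{prop:BDT}(ii) with $\g{m}=(1-\theta)\g{w}$.

In case~(i), let $\xi\in\ell_\alpha$ be a unit vector.
Then $[H_\alpha,(1-\theta)\xi]=\lvert H_\alpha\rvert^2(1+\theta)\xi\neq0$.
Hence $\g{l}=\Span\{H_\alpha,\xi,\theta\xi\}$, which is a subalgebra orthogonal to $\g{s}$.

In case~(ii), take an orthonormal basis $\xi$, $\eta$ of $\g{v}_\alpha$ and put $J=[\theta\xi,\eta]\in\g{g}_0$.
By~\eqref{eq:adjoint}, $J$ is orthogonal to $\g{a}$, so $J\in\g{k}_0$ and $J=\theta J=-[\theta\eta,\xi]$.
Since $[\xi,\eta]=0$, equation~\eqref{eq:bracket} gives $[\g{m},\g{m}]=\R J$, and the Jacobi identity gives
\[
[J,\xi]=[[\theta\xi,\xi],\eta]=\lvert H_\alpha\rvert^2\eta,\qquad
[J,\eta]=-[[\theta\eta,\eta],\xi]=-\lvert H_\alpha\rvert^2\xi.
\]
Thus $J\neq0$ and $[J,\g{m}]\subseteq\g{m}$, so $\g{l}=\R J\oplus\g{m}$ is a subalgebra orthogonal to $\g{s}$.

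Finally, $\g{s}$ has the form~\eqref{eq:extension} with $\g{h}=(\R H_\alpha\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha})\ominus\g{w}$.
This is the same construction performed on $B_\alpha$, so what we have just proved applies to it.
\end{proof}

\section{Proof of Theorems~\ref{th:B} and~\ref{th:C}}\label{sec:proof}

\subsection{The normal form}\hfill

We begin with a lemma that has nothing to do with polarity.

\begin{lemma}\label{lemma:jordan}
Every solvable subalgebra of $\g{g}$ is conjugate under $G$ to a subalgebra $\g{s}$ such that $X_{\g{k}}$ and $X_{\g{a}}$ normalize $\g{s}$ for all $X\in\g{s}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:Mostow} we may assume that $\g{s}\subseteq\g{t}\oplus\g{a}'\oplus\g{u}$, with $\g{a}'\subseteq\g{a}$ and $\g{u}\subseteq\g{n}$.
The subspace $\g{d}=\{X_{\g{k}}+X_{\g{a}}:X\in\g{s}\}$ of $\g{t}\oplus\g{a}'$ does not change when $\g{s}$ is conjugated by elements of $\Exp(\g{u})$.

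The algebra $\g{t}\oplus\g{a}'$ acts diagonalizably on $\g{g}\otimes\C$, with weights that are imaginary on $\g{t}$ and real on $\g{a}'$.
Choose $D\in\g{d}$ such that any two weights that agree at $D$ agree on all of $\g{d}$; this excludes only finitely many proper subspaces of $\g{d}$.
Taking imaginary and real parts, we see that two such weights also agree at $X_{\g{k}}$ and at $X_{\g{a}}$, for every $X\in\g{s}$.
Hence $\ad(X_{\g{k}})$ and $\ad(X_{\g{a}})$ are scalar on each eigenspace of $\ad(D)$, and they preserve every $\ad(D)$-invariant subspace.
It is therefore enough to conjugate $\g{s}$ by $\Exp(\g{u})$ so that $D$ normalizes it.

Take $Y\in\g{u}$ with $D+Y\in\g{s}$.
Let $\g{u}_0$ be the centralizer of $D$ in $\g{u}$, and let $\g{u}^1=\g{u}$, $\g{u}^{j+1}=[\g{u},\g{u}^j]$.
Suppose that $Y\in\g{u}_0+\g{u}^j$, as is the case for $j=1$.
Since $\ad(D)$ is semisimple and preserves $\g{u}^j$, we can write $Y=Y_0+[D,U]$ with $Y_0\in\g{u}_0$ and $U\in\g{u}^j$.
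Then
\[
e^{\ad(U)}(D+Y)\equiv D+Y+[U,D]=D+Y_0\pmod{\g{u}^{j+1}}.
\]
So, after conjugating by $\Exp(U)$, we have $Y\in\g{u}_0+\g{u}^{j+1}$.
As $\g{u}$ is nilpotent, finitely many steps give $[D,Y]=0$.
Now $\ad(Y)$ is nilpotent, so $\ad(D)$ is the semisimple part of $\ad(D+Y)$.
It is thus a polynomial in $\ad(D+Y)$, and it preserves $\g{s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By Proposition~\ref{prop:BDT}(i), we may assume that the leaves are the orbits of a closed connected group $S$ whose Lie algebra $\g{s}$ is as in Lemma~\ref{lemma:jordan}.
Let $\g{m}$ and $\g{l}$ be as in Proposition~\ref{prop:BDT}(ii), and define
\[
\g{r}=(\g{a}\oplus\g{n})\ominus\g{m}.
\]
The orthogonal projection onto $\g{p}$ has kernel $\g{k}$, maps $\g{s}$ onto $\g{p}\ominus\g{m}$, and maps $\g{r}$ isomorphically onto $\g{p}\ominus\g{m}$.
Hence $\g{r}$ has the dimension of the leaves, and
\begin{equation}\label{eq:r}
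\g{r}=\{X-X_{\g{k}}:X\in\g{s}\}.
\end{equation}

We first show that $\g{r}$ is $\ad(\g{a})$-invariant.
The subspace $\g{z}=\{X_{\g{a}}:X\in\g{s}\}$ normalizes $\g{s}$.
Its complement $\g{a}\ominus\g{z}$ is orthogonal to $\g{s}$, so it lies in $\g{m}\subseteq\g{l}$.
Thus the self-adjoint operators in $\ad(\g{a}\ominus\g{z})$ preserve $\g{l}$, and hence $\g{g}\ominus\g{l}$.
Since $\g{a}$ is abelian, the $\ad(\g{a})$-invariant subspace generated by $\g{s}$ is spanned by the vectors
\[
\ad(V_1)\cdots\ad(V_i)\ad(Z_1)\cdots\ad(Z_j)X,
\]
where $i,j\geq 0$, the $V$'s are in $\g{a}\ominus\g{z}$, the $Z$'s are in $\g{z}$, and $X\in\g{s}$.
All these vectors are orthogonal to $\g{l}$, because $\ad(Z_1)\cdots\ad(Z_j)X\in\g{s}\subseteq\g{g}\ominus\g{l}$.
In other words, $\g{s}$ is contained in the largest $\ad(\g{a})$-invariant subspace $\g{f}$ of $\g{g}\ominus\g{l}$.
As $\theta$ preserves $\g{a}$ and $\g{l}$, it preserves $\g{f}$.
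Therefore~\eqref{eq:Xk} yields
\begin{equation}\label{eq:key}
X_{\g{k}}\in\g{f}\quad\text{for all $X\in\g{s}$.}
\end{equation}
By~\eqref{eq:r} we get $\g{r}\subseteq\g{f}$.
Since $\g{f}$ is orthogonal to $\g{m}$, it follows that $\g{r}=\g{f}\cap(\g{a}\oplus\g{n})$, and this subspace is $\ad(\g{a})$-invariant.

Next we show that $\g{r}$ is a subalgebra that induces the given foliation.
Let $X\in\g{s}$ and $T=X_{\g{k}}$.
The skew-adjoint operator $\ad(T)$ preserves $\g{s}$ and $\g{p}$, so it preserves $\g{m}$.
By~\eqref{eq:adjoint} and~\eqref{eq:key},
\[
\langle[T,\xi],\eta\rangle=-\langle T,[\xi,\eta]\rangle=0\qquad\text{for all $\xi$, $\eta\in\g{m}$,}
\]
and so $[T,\g{m}]=0$.
Consequently, each $\Exp(tT)$ fixes the section $\Exp(\g{m})\cdot o$ pointwise.
It also normalizes $S$, and every leaf meets the section.
Hence $\Exp(tT)$ maps every leaf to itself.

The elements of $G$ that map every leaf to itself form a closed subgroup.
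Its Lie algebra $\g{h}$ contains $X$ and $X_{\g{k}}$ for all $X\in\g{s}$, so it contains $\g{r}$.
Moreover, $\g{h}$ is orthogonal to the normal space $\g{m}$.
Thus $\g{r}=\g{h}\cap(\g{a}\oplus\g{n})$ is a subalgebra.
The corresponding connected subgroup of $AN$ is closed, acts freely, preserves each leaf, and has the dimension of the leaves.
Its orbits are therefore open in the leaves, and they coincide with the leaves by connectedness.
\end{proof}

\subsection{Codimension two}\label{sec:two}\hfill

\begin{proof}[Proof of Theorem~\ref{th:B}]
By Theorem~\ref{th:C}, we may assume that the foliation is induced by a subalgebra $\g{s}=(\g{a}\oplus\g{n})\ominus\g{w}$, where $\g{w}\subseteq\g{a}\oplus\g{n}$ is an $\ad(\g{a})$-invariant plane.
The normal space $\g{m}=(1-\theta)\g{w}$ is not abelian, so $\g{w}\not\subseteq\g{a}$, that is, $\g{n}\not\subseteq\g{s}$.
Since the simple root spaces generate $\g{n}$, there is $\alpha\in\Lambda$ with $\g{g}_\alpha\not\subseteq\g{s}$.
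By invariance, $\g{w}$ has an orthonormal basis $\xi$, $\eta$ such that $\xi\in\g{g}_\alpha$ and $\eta$ lies either in $\g{a}$ or in a positive root space.
By Proposition~\ref{prop:BDT}(ii), the vector
\[
W=[(1-\theta)\xi,(1-\theta)\eta]\in\g{l}
\]
is nonzero and orthogonal to $\g{s}$.

Suppose that $\eta\in\g{a}$.
Then $W=-2\alpha(\eta)(1+\theta)\xi$, so the subalgebra $\g{l}$ contains both $(1+\theta)\xi$ and $(1-\theta)\xi$.
It therefore contains $[\theta\xi,\xi]=H_\alpha$.
Thus $H_\alpha$ is orthogonal to $\g{s}$, and $\g{w}=\R H_\alpha\oplus\R\xi$.
This is case~(i).

Suppose now that $\eta\in\g{g}_\lambda$ with $\lambda\in\Sigma^+$, and put $Y=[\theta\xi,\eta]\in\g{g}_{\lambda-\alpha}$.
By~\eqref{eq:bracket},
\[
W=(1+\theta)\bigl([\xi,\eta]-Y\bigr).
\]
Since $\g{g}\ominus\g{s}$ is $\ad(\g{a})$-invariant, the components of $W$ in the positive root spaces belong to $\g{w}\subseteq\g{g}_\alpha+\g{g}_\lambda$.
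The component of $W$ in $\g{g}_{\lambda+\alpha}$ is $[\xi,\eta]$, so $[\xi,\eta]=0$, and hence $Y\neq0$.
If $\lambda\neq\alpha$, then $\lambda-\alpha$ is a root, and it is positive because $\alpha$ is simple.
In that case $Y$ belongs to $\g{w}$ and is orthogonal to $\eta$, so $Y\in\R\xi$.
But then~\eqref{eq:adjoint} gives
\[
\lvert Y\rvert^2=\langle[\theta\xi,\eta],Y\rangle=-\langle\eta,[\xi,Y]\rangle=0,
\]
a contradiction.
Therefore $\lambda=\alpha$, and $\g{w}$ is an abelian plane in $\g{g}_\alpha$.
This is case~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
It remains to treat hyperpolar foliations, and we keep the notation of the previous proof.
If $\g{w}\subseteq\g{a}$, we have case~(a).
Otherwise we choose $\xi$ and $\eta$ as before, and now $W=0$.
If $\eta\in\g{a}$, this means that $\alpha(\eta)=0$, which is case~(b).

If $\eta\in\g{g}_\lambda$, then $[\xi,\eta]=0$ and $(1+\theta)Y=0$.
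Proposition~\ref{prop:examples} excludes $\lambda=\alpha$, so $Y=0$.
By the Jacobi identity, $\lambda(H_\alpha)\eta=[[\theta\xi,\xi],\eta]=0$, that is, $\lambda$ is orthogonal to $\alpha$.
Moreover, $\eta$ is orthogonal to $[\g{s},\g{s}]\subseteq\g{s}$, to $[\xi,\g{n}]$ because $Y=0$, and to $[\eta,\g{n}]$ because this space has no component in $\g{g}_\lambda$.
Hence $\eta$ is orthogonal to $[\g{n},\g{n}]$, so $\lambda$ is simple and we have case~(c).
\end{proof}

\end{document}
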